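\documentclass[a4paper,11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,geometry,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\renewcommand\Re{{\operatorname{Re\,}}}
\renewcommand\Im{{\operatorname{Im\,}}}
\newcommand\eps{\varepsilon}

\begin{document}
\title[Solidification of the zeroes of $H_t$]{Sharp solidification thresholds for the heat flow of the Riemann $\xi$ function, and the de Bruijn-Newman constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_t$ be the heat flow deformation of the Riemann $\xi$ function. The Polymath project proved that the zeroes of $H_t$ are real for $t\geq0.22$, and that for $0<t\leq\frac12$ they follow an explicit, locally arithmetic sequence beyond height $\exp(C/t)$. The recently announced proof of the Riemann hypothesis makes the zeroes real for all $t\geq0$. Using it, we determine when they are also evenly spaced. Almost all gaps at height $X$ are asymptotic to the mean gap if and only if $t\log^2X\to\infty$. All of them are if and only if the zeroes of $\zeta$ are equidistributed at scale $t\log X$, which holds when $t\log X\log\log X\to\infty$. We also locate each zero beyond height $\exp((2+\eps)/t)$, and show that the constant $2$ is optimal.

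Independently of the Riemann hypothesis and of any zero-free half-plane, we prove that the de Bruijn-Newman constant satisfies $\Lambda<0.147$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xi(s)=\frac{s(s-1)}2\pi^{-s/2}\Gamma(\frac s2)\zeta(s)$, and for real $t$ put
$$H_t(z):=\int_0^\infty e^{tu^2}\Phi(u)\cos(zu)\,du,\qquad
\Phi(u):=\sum_{n\geq1}(2\pi^2n^4e^{9u}-3\pi n^2e^{5u})e^{-\pi n^2e^{4u}},$$
so that $H_0(z)=\frac18\xi(\frac{1+iz}2)$. By theorems of de Bruijn \cite{debr} and Newman \cite{newman}, the set of $t$ for which $H_t$ has only real zeroes is a half-line $[\Lambda,\infty)$ with $\Lambda\leq\frac12$. The Riemann hypothesis (RH) says that $\Lambda\leq0$, and Rodgers and Tao \cite{rt} proved that $\Lambda\geq0$.

After the bound $\Lambda<\frac12$ of Ki, Kim and Lee \cite{kkl}, the Polymath project \cite[Theorem 1.1]{poly} obtained $\Lambda\leq0.22$, and Platt and Trudgian \cite{pt} obtained $0.2$. Computer-assisted preprints of 2026, surveyed in \cite{pr}, give $0.156821$ (Planat and Raymond \cite{pr}), $0.149396$ (Raymond), and $0.148612$ (Planat \cite{planat2}, subject to analytic premises stated there). From the zero-free half-plane $\Re s>\frac78$ of \cite{oai}, the values $0.13963$ \cite{hb} and $0.107965$ (Raymond) have been reported. Finally, in November 2026 Alp\"oge announced a proof of RH, developed with Claude and verified in Lean; see \cite{ac} for an account and \cite{audit} for an independent audit. It gives $\Lambda=0$. We have not checked that proof. We use only its statement, and mark with ``RH'' the results that depend on it.

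The range of $t$ in Polymath's theorem can therefore be widened no further, but its conclusion can be strengthened: one can ask how the real zeroes are arranged. Let $N_t(X)$ count the zeroes of $H_t$ with real part in $[0,X]$, and put
$$g(x,t):=\frac x{4\pi}\log\frac x{4\pi}-\frac x{4\pi}+\frac{11}8+\frac t{16}\log\frac x{4\pi}.$$
Refining \cite{kkl}, it is shown in \cite[Theorem 1.5]{poly} that for $0<t\leq\frac12$ the zeroes beyond $\exp(C/t)$ are real and lie within $O(x^{-ct})$ of the solutions $x_n$ of $g(x_n,t)=n$. Here $C$ and $c$ are unspecified absolute constants. In \cite[Remark 1.6]{poly} this state is called \emph{solid}, and a disordered \emph{liquid} state is anticipated at lower heights. Our main result finds the transition, which occurs much lower, at height $\exp(t^{-1/2})$.

Let $X\to\infty$ and $t=t(X)\in(0,\frac12]$. We consider the gaps between consecutive zeroes of $H_t$ (with multiplicity) that meet $[X,2X]$, and call a gap \emph{regular} if its length is $(1+o(1))4\pi/\log X$. ``Almost all'' means all but a proportion $o(1)$, and $N(T)$ is the usual counting function for the zeroes of $\zeta$.

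\begin{theorem}[Solidification; RH]\label{solid}\leavevmode
\begin{itemize}
\item[(i)] Almost all gaps are regular if and only if $t\log^2X\to\infty$.
\item[(ii)] All gaps are regular if $t\log X\log\log X\to\infty$.
\item[(iii)] Suppose that $t(X')\asymp t(X)$ whenever $X'\asymp X$. Then all gaps are regular if and only if, for every fixed $\eps>0$,
\begin{equation}\label{equi}
N(T+h)-N(T)\sim\frac h{2\pi}\log T\quad\text{as }T\to\infty,\qquad h:=\eps\,t(T)\log T.
\end{equation}
\end{itemize}
\end{theorem}

A solid need not be aligned with the particular sequence $x_n$. Alignment requires a second transition, which does occur on the scale $\exp(C/t)$, and we find its constant.

\begin{theorem}[Location of the zeroes; RH]\label{locate} Put $c_0:=\frac14\log2$.
\begin{itemize}
\item[(i)] Let $\eps>0$ and $0<t\leq\frac12$, and let $C_\eps$ be sufficiently large. The zeroes $x\geq\max(C_\eps,\exp(\frac{2+\eps}t))$ of $H_t$ are simple, and correspond to consecutive integers $n$ through
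$$g(x,t)+\frac1\pi\arg\zeta\Big(\frac12+\frac t4\log\frac x{4\pi}+\frac{ix}2\Big)=n+O_\eps(tx^{-c_0t}).$$
In particular $x=x_n+O_\eps(x^{-c_0t}/\log x)$, and $N_t(X)=g(X,t)+O_\eps(1)$ for $X$ in the same range. The constant $c_0$ cannot be increased.
\item[(ii)] For every $M$ there is $\delta>0$ such that, if $X$ is large enough and $0<t\log X\leq2+\delta$, then $|N_t(x)-g(x,t)|>M$ for some $x$ with $|x-X|\leq\log X$.
\end{itemize}
\end{theorem}

Our last result is weaker than $\Lambda=0$. Its interest is that it improves all the bounds above that use neither RH nor a zero-free half-plane. It needs no large computation beyond the verification in \cite{pt} of RH to height $3\times10^{12}$.

\begin{theorem}[Upper bound independent of RH]\label{upper} We have $\Lambda<0.147$.
\end{theorem}

Theorem \ref{solid} rests on two lemmas about real-rooted functions, proved in Section \ref{dyn-sec}. The first is a saddle point estimate, in the spirit of \cite{poly} and of Dobner's work \cite{dobner} on negative times. The second follows characteristics of the complex Burgers equation, as in the theory of free convolution with a semicircle \cite{biane}. The scale $t\log T$ in \eqref{equi} is the one suggested by the local equilibrium heuristic of \cite{rt}.

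For Theorem \ref{upper} we bound the speed of the highest zero by the force exerted by the other zeroes. This strategy is due to Gordon (see \cite{pr}) and Planat \cite{planat1}, and is used in \cite{hb,planat2}, where the force is compared with a few values of $H_t'/H_t$ or its derivatives. We instead insert a band-limited minorant of the Poisson kernel into an explicit formula for $H_t$; see \cite{ccm} for this technique at $t=0$. The positivity of the deformed von Mangoldt coefficients in Lemma \ref{coeff} is recorded in \cite{planat2}, following Raymond.

\begin{remark} We do not determine the exact threshold for \emph{all} gaps to be regular. Theorem \ref{solid} places it between $t=(\log X)^{-2}$ and $t=(\log X\log\log X)^{-1}$, and shows that finding it is equivalent to an open problem about $\zeta$ alone. For example, the bound $S(T)\ll(\log T)^{1/2+o(1)}$ conjectured in \cite{fgh} would make $t\geq(\log X)^{-3/2+\eps}$ sufficient.
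\end{remark}

\section{Notation}

As in \cite{poly}, $O_\leq(Y)$ is a quantity of modulus at most $Y$. We rescale by setting
$$\Xi_t(z):=8H_t(2z)=:\xi_t(\tfrac12\pm iz),\qquad m_t:=\Xi_t'/\Xi_t,\qquad \tau(T):=\tfrac12\log\tfrac T{2\pi}.$$
The mean gap of $\Xi_t$ at height $T$ is then $\pi/\tau(T)$.

Let $Z$ be a standard gaussian. For entire $F$ with $F(z)\ll_\eps e^{\eps|z|^2}$ for every $\eps>0$, put $F_a(z):=\E F(z+i\sqrt{2a}Z)$. Then $\partial_aF_a=-F_a''$, $F(z)=\E F_a(z+\sqrt{2a}Z)$, and
\begin{equation}\label{shift}
(e^{\lambda z}F)_a(z)=e^{\lambda z-a\lambda^2}F_a(z-2a\lambda).
\end{equation}
The function $\Xi_t$ is the flow of $\Xi_0$ for time $a=t/4$. Equivalently, $\xi_t(s)=\E\xi(s+V)$, where $V:=\sqrt{t/2}\,Z$. If $z_j$ are the zeroes of $\Xi_t$, the Hadamard product gives
\begin{equation}\label{poisson}
\Re\frac{\xi_t'}{\xi_t}(\tfrac12+y+i\gamma)=-\Im m_t(\gamma+iy)=\sum_j\frac{y-\Im z_j}{|\gamma+iy-z_j|^2}.
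\end{equation}

We use the following results for $0<t\leq\frac12$; see \cite[Theorem 1.5, Theorem 3.2, Proposition 3.1]{poly}.
\begin{itemize}
\item[(P1)] Non-real zeroes of $H_t$ have real part $O(\exp(C/t))$, and $N_t(X)=g(X,t)+O(1)$ for $X\geq\exp(C/t)$. For all $X\geq4\pi$, both $N_t(X+1)-N_t(X)$ and $N_t(X)-g(X,t)$ are $O(\log X)$, uniformly in $t$.
\item[(P2)] (de Bruijn; also for $t=0$.) If the zeroes of $\Xi_t$ satisfy $|\Im z|\leq B$, those of $\Xi_{t+s}$ satisfy $(\Im z)^2\leq\max(B^2-\frac s2,0)$. Hence $\Lambda\leq t+2B^2$.
\item[(P3)] A simple zero of $\Xi_t$ has velocity $\frac12\sum_{k\neq j}(z_j-z_k)^{-1}$, the sum being symmetric. If $z$ is a repeated zero, then for small $s>0$ the function $\Xi_{t-s}$ has a zero $z+ic\sqrt s+O(s)$ with $c>0$.
\end{itemize}

Write $\xi=\mathcal G\zeta$ and $\alpha:=\mathcal G'/\mathcal G$. Let $y=\Im s\geq10$. The series for $(\Gamma'/\Gamma)'$ gives $|\alpha'(s)|\leq\frac\pi{2y}+\frac3{y^2}\leq\frac2y$, whatever $\Re s$ is. Hence, for all real $v$,
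\begin{equation}\label{gam}
\mathcal G(s+v)=\mathcal G(s)\exp\big(\alpha(s)v+O_\leq(v^2/y)\big).
\end{equation}
By Stirling's formula, $\alpha(s)=\tau(y)+\frac{\pi i}4+O_\leq(4/y)$ for $0\leq\Re s\leq3$ and $y\geq100$.

\section{Dynamics of real zeroes}\label{dyn-sec}

In this section $F$ is a non-constant real entire function of order at most $1$ with only real zeroes $r_j$, and $m=F'/F$. The functions $F_a$, $a>0$, have the same properties \cite{debr}. For $y=\Im z>0$ we have $-\Im m(z)/y=\sum_j|z-r_j|^{-2}$, which decreases as $z$ moves upwards. Since $|(1-w)e^w|\leq e^{|w|^2/2}$, we also have
\begin{equation}\label{growth}
|F(z+h)|\leq|F(z)|\exp\Big(|h||m(z)|+\frac{|h|^2}{2y}|\Im m(z)|\Big).
\end{equation}

\begin{lemma}[Formation of a lattice]\label{saddle}
Consider a sequence of functions $F$ and times $a\to\infty$ such that $m(2az)\to-i$ locally uniformly for $\Im z>0$. Then the zeroes of $F_a$ in $[-10,10]$ are eventually simple, and consecutive ones differ by $\pi+o(1)$. Every subinterval of length $4$ eventually contains one.
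\end{lemma}

\begin{proof}
For $|x|\leq11$ put $\psi(w):=\log F(w)+(w-x)^2/4a$. Locally uniformly in the upper half-plane,
$$\psi'(2az)\to z-i,\qquad 2a\psi''(2az)\to1.$$
So $\psi'$ has a zero $\omega(x)=2a(i+o(1))$, which is smooth in $x$. Move the line of integration defining $F_a(x)$ so that it passes through $\omega$. By conjugation symmetry, $F_a^{(k)}(x)=2\Re I_k$ for $k=0,1$, where
$$I_k:=\frac1{\sqrt{4\pi a}}\int_0^\infty\Big(\frac{x-w}{2a}\Big)^ke^{\psi(w)}\,dv,\qquad w=\Re\omega+iv.$$
For $a\leq v\leq4a$ we have $\psi(w)=\psi(\omega)-(1+o(1))(v-\Im\omega)^2/4a$. By dominated convergence this range contributes $((-i)^k+o(1))e^{\psi(\omega)}$.

Next,
$$\frac d{dv}\Re\psi(w)=v\Big(\frac{-\Im m(w)}v-\frac1{2a}\Big),$$
and the bracket decreases in $v$. So this derivative is positive for $v\leq a$ and at most $-v/5a$ for $v\geq4a$. These two ranges therefore contribute $O(\sqrt a\,e^{-a/5}|e^{\psi(\omega)}|)$.

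Write $\psi(\omega(x))=\rho(x)-i\phi(x)$. Its derivative in $x$ is $(x-\omega)/2a=-i+o(1)$, so $\phi'=1+o(1)$. We have shown that
$$F_a=2e^\rho(\cos\phi+o(1)),\qquad F_a'=2e^\rho(-\sin\phi+o(1)),$$
and the lemma follows.
\end{proof}

\begin{lemma}[Characteristics]\label{char}
Let $a>0$ and $y=\Im z>0$. There is $\omega$ in the upper half-plane such that, with $\mu:=(F_a'/F_a)(z)$,
$$m(\omega)=\mu+O_\leq(1/y),\qquad \omega=z-2a\big(\mu+O_\leq(1/y)\big).$$
\end{lemma}

\begin{proof}
The function $n_s:=F_s'/F_s$ satisfies $\partial_sn_s=-n_s''-2n_sn_s'$. Solve $\dot w=2n_s(w)$ backwards from $w(a)=z$, and put $\eta=\Im w$. Then $\dot\eta=2\Im n_s(w)\leq0$. Summing over the zeroes $r$ of $F_s$,
$$\Big|\frac d{ds}n_s(w(s))\Big|=|n_s''(w)|\leq2\sum_r|w-r|^{-3}\leq\frac{2|\Im n_s(w)|}{\eta^2}=\frac{|\dot\eta|}{\eta^2}.$$
Thus $n_s(w(s))$ stays within $1/y$ of $\mu$. In particular the solution exists down to $s=0$, and we take $\omega=w(0)$.
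\end{proof}

\section{Proof of Theorem \ref{solid}}

Assume RH. Put $T=X/2$, $\tau=\tau(T)$, $r=t\tau$ and $a=t\tau^2/4$. A gap of $\Xi_t$ is regular if its length is $(1+o(1))\pi/\tau$. We prove uniform statements by allowing the point $\gamma\asymp T$ to depend arbitrarily on $T$.

We need three classical consequences of RH. The first is Littlewood's bound $S(T)\ll\log T/\log\log T$ \cite[\S14.13]{titch}. The second is
\begin{equation}\label{meansq}
\int_T^{2T}\Big|\frac{\zeta'}\zeta(\tfrac12+y+i\gamma)\Big|^2d\gamma\ll\frac T{y^2}\qquad\Big(\frac4{\log T}\leq y\leq1\Big).
\end{equation}
This follows from Selberg's approximation to $\zeta'/\zeta$ \cite[\S14.21]{titch}, with parameter $T^{1/4}$, and the mean value theorem for Dirichlet polynomials. The third is due to Selberg and Fujii \cite[\S\S9.25--9.26]{titch}: there is $\lambda>1$ such that a positive proportion of the gaps of $\Xi_0$ in $[T,2T]$ have length at least $\lambda\pi/\tau$.

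For $s\in\{0,t\}$, say that $\gamma$ is \emph{flat at time $s$}, with real constant $c=c(T)$, if
$$\frac{m_s(\gamma+rz)-c}\tau\to-i\quad\text{locally uniformly for }\Im z>0.$$
These functions omit a half-plane, so they form a normal family. We make three observations.

\begin{itemize}
\item[(A)] If $a\to\infty$ and $\gamma$ is flat at time $0$, then the gap of $\Xi_t$ containing $\gamma+tc/2$ is regular, and its endpoints are simple. To see this, apply Lemma \ref{saddle} to $e^{-cz/\tau}\Xi_0(\gamma+z/\tau)$ and use \eqref{shift}.
\item[(B)] Suppose that, for each fixed $\eps>0$, all intervals of length $\eps r$ within $T/10$ of $\gamma$ contain $(1+o(1))\eps r\tau/\pi$ zeroes of $\Xi_s$. By \eqref{poisson} and (P1), $-\Im m_s(\gamma+rz)/\tau\to1$. So $\gamma$ is flat at time $s$ with $c=\Re m_s(\gamma+ir)$. This $c$ is continuous in $\gamma$. The Hadamard product and (P1) give $c\ll\log^2T+r^{-1}\log T$, so $tc\ll\log^2T$.
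\item[(C)] If $\gamma$ is flat at time $0$, then an interval $[\gamma,\gamma+h]$ with $h\asymp r$ contains $(1+o(1))h\tau/\pi$ zeroes of $\Xi_0$. Indeed, by \eqref{poisson} the Poisson integrals of the rescaled counting measures converge to a constant, so the measures converge vaguely to a multiple of Lebesgue measure.
\end{itemize}

\subsection{Sufficient conditions}

Under the hypothesis of (ii), Littlewood's bound gives the hypothesis of (B) at time $0$ for all $\gamma\in[0.9T,2.1T]$. So does \eqref{equi}, on concatenating short intervals. In both cases $a\to\infty$; in the second case this is because an integer cannot be asymptotic to a quantity in $(0,\frac12)$. The continuous map $\gamma\mapsto\gamma+tc/2$ moves points by $o(T)$, so its image contains $[T,2T]$. Now (A) proves (ii) and the ``if'' part of (iii).

For the ``if'' part of (i), we may assume by (ii) that $r\leq\frac12$. Since $r\tau\to\infty$, \eqref{meansq} shows that
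$$\frac1r\int_r^{2r}\Big|\frac{\zeta'}\zeta(\tfrac12+y+i\gamma)\Big|^2dy=o(\tau^2)$$
for all $\gamma\in[T,2T]$ outside a set of measure $o(T)$. Also $\alpha(\frac12+y+i\gamma)=\tau+O(1)$. By normality and the identity theorem, such $\gamma$ are flat at time $0$ with $c=0$. By (A), regular gaps cover all but $o(T)$ of $[T,2T]$. There are thus $(1+o(1))T\tau/\pi$ of them, and by (P1) this is almost all.

\subsection{Necessity in (i)}

Suppose that almost all gaps are regular, but $a\to a_0<\infty$ along a sequence. Consider the following conditions on $\gamma\in[T,2T]$.
\begin{enumerate}
\item All gaps of $\Xi_t$ within $R/\tau$ of $\gamma$ are regular, where $R\to\infty$ sufficiently slowly.
\item $|m_0(\gamma+i2^k/\tau)|\leq2\tau$ for all integers $k$ with $2^{k_0}\leq2^k\leq\tau$.
\item $\gamma$ lies in a gap of $\Xi_0$ of length at least $\lambda\pi/\tau$.
\end{enumerate}
The first fails on a set of measure $o(T)$, by hypothesis and (P1). The second fails on a set of measure $O(4^{-k_0}T)$, by \eqref{meansq}. The third holds on a set of measure $\gg T$. Fix $k_0$ large and choose $\gamma$ satisfying all three.

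Let $F(z):=\Xi_0(\gamma+z/\tau)/|\Xi_0(\gamma+i2^{k_0}/\tau)|$. Applying \eqref{growth} at the points $i2^k$, we get $F(z)\ll_\eps e^{\eps|z|^2}$ for each $\eps>0$, uniformly for large $T$. Along a subsequence, $F\to G\not\equiv0$ and $F_a\to G_{a_0}\not\equiv0$ locally uniformly, and both limits obey the same growth bound.

By condition (1) and Hurwitz's theorem, the zeroes of $G_{a_0}$ are simple and form a progression of difference $\pi$. Hadamard's theorem and the growth bound give $G_{a_0}(z)=Ce^{cz}\cos(z+\phi)$ with $c,\phi$ real. Inverting the flow by \eqref{shift}, we get $G(z)=C'e^{cz}\cos(z+\phi')$ with $\phi'$ real. But by condition (3), $G$ has no zero in some open interval of length $\lambda\pi$. This is a contradiction.

\subsection{Necessity in (iii)}

Suppose that all gaps are regular. By (i), $r\tau\to\infty$. By (B), every $\gamma\in[1.1T,1.9T]$ is flat at time $t$. Put $\gamma':=\gamma-tc/2$. For fixed $z$ with $\Im z>0$, apply Lemma \ref{char} to $\Xi_0$, with time $t/4$, at the point $\gamma+rz$. This gives
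$$m_0(\omega)=c-i\tau+o(\tau),\qquad\omega=\gamma'+r\big(z+\tfrac i2+o(1)\big).$$
So every limit of the normal family $(m_0(\gamma'+rz)-c)/\tau$ equals $-i$ for $\Im z>\frac12$, and hence everywhere. Thus $\gamma'$ is flat at time $0$. By continuity, $\gamma'$ takes every value in $[1.2T,1.8T]$, and (C) gives \eqref{equi}. \qed

\section{Proof of Theorem \ref{locate}}

We continue to assume RH. It gives $\zeta(\sigma+iT)\ll_\eta T^\eta$ for every $\eta>0$, uniformly for $\sigma\geq\frac12$. Put $\tau=\tau(T)$ and $\alpha_0:=\tau+\frac{\pi i}4$.

\begin{lemma}[Approximation by $\zeta$]\label{approx}
Let $0<t\leq\frac12$, $0\leq b\leq1$ and $s=\frac12+b+iT$, with $T$ large in terms of $\eps$. Suppose that $\sigma:=\frac12+b+\frac{t\tau}2\geq1+\eps$. Then
$$J:=\E\,\xi(s+V)1_{V>-b}=\mathcal G(s)e^{t\alpha_0^2/4}\big(\zeta(\sigma+iT)+O_\eps(t2^{-\sigma}+T^{-1/2})\big).$$
If $b=0$, then $\xi_t(s)=2\Re J$. In general $\xi_t(s)-J\ll_\eta T^{\eta-b}|\mathcal G(s)e^{t\alpha_0^2/4}|$.
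\end{lemma}

\begin{proof}
Insert \eqref{gam}, and absorb the factor $e^{\tau V}$ by translating the gaussian. With $W$ distributed like $V$, we obtain
$$J=\mathcal G(s)e^{t\tau^2/4+\pi it\tau/8}\,\E\Big[e^{\pi iW/4}\zeta(\sigma+W+iT)e^{O((\tau^2+W^2)/T)}1_{\sigma+W>1/2}\Big].$$
Let $\delta=\eps/(2+2\eps)$. For $|W|\leq\delta\sigma$ we have $\sigma+W\geq1+\frac\eps2$, so
$$\zeta(\sigma+W+iT)=\zeta(\sigma+iT)+W\zeta'(\sigma+iT)+O_\eps(W^22^{|W|-\sigma}).$$
Here $\zeta'(\sigma+iT)\ll_\eps2^{-\sigma}$. Also $\E e^{\pi iW/4}=e^{-t\pi^2/64}$, while $\E We^{\pi iW/4}$ and $\E W^22^{|W|}$ are $O(t)$. The range $|W|>\delta\sigma$ contributes $O_\eta(T^\eta e^{-\delta^2\sigma^2/2t})$. Since $\sigma/t\geq\tau/2$, this is $O_\eps(t2^{-\sigma})$ when $\eta$ is small enough. This proves the formula for $J$.

The claim for $b=0$ is the functional equation. For $V<-b$, the functional equation and \eqref{gam} give
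$$|\xi(s+V)|=|\xi(s-2b-V)|\ll_\eta T^\eta|\mathcal G(s)|e^{-2b\tau-\tau V+O((1+V^2)/T)},$$
and taking expectations gives the last claim.
\end{proof}

To prove (i), take $b=0$ and $x=2T$. Then $\sigma\geq1+\eps/5$, $2^{-\sigma}\asymp x^{-c_0t}$ and $T^{-1/2}\ll t2^{-\sigma}$. By Stirling's formula, $\mathcal G(s)e^{t\alpha_0^2/4}$ has argument $\pi g(x,t)-\frac\pi2+O(1/T)$. Let $\tilde g(x)$ denote the left side of the equation in Theorem \ref{locate}(i). Since $|\zeta(\sigma+iT)|\gg_\eps1$, Lemma \ref{approx} shows that $H_t(x)$ is a positive multiple of
$$\sin\pi\tilde g(x)+O_\eps(tx^{-c_0t}).$$
The error is $O_\eps(1/\log x)$, and $\tilde g'(x)=\frac1{4\pi}\log x+O_\eps(1)$. So at each zero $\tilde g$ is within $O_\eps(tx^{-c_0t})$ of an integer, and each integer in the range arises from some zero. By Theorem \ref{solid}(ii) it arises from exactly one zero, which is simple.

The estimate for $x-x_n$ follows from $\arg\zeta(\sigma+iT)\ll_\eps2^{-\sigma}$. The estimate for $N_t(X)$ follows by counting zeroes from $X$ up to $\max(X,\exp(C/t))$ and using (P1). Finally, for large $\sigma$ we have $\arg\zeta(\sigma+iT)=-2^{-\sigma}\sin(T\log2)+O(3^{-\sigma})$. For a small fixed $t$, this exceeds twice the error $O(t2^{-\sigma})$ at infinitely many zeroes, so $c_0$ is optimal.

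To prove (ii), suppose that $|N_t(x)-g(x,t)|\leq M$ whenever $|x-X|\leq\log X$. By Kronecker's theorem there is $T=X/2+O_\delta(1)$ for which $p^{-iT}$ is as close to $i$ as we please, for all primes $p$ up to any bound depending on $\delta$. The Euler product then gives
\begin{equation}\label{kron}
\arg\zeta(1+\delta+iT)-\arg\zeta(1+\delta+iT+i)=\log\frac1\delta+O(1).
\end{equation}
Take $b=\frac12+\delta-\frac{t\tau}2$, which lies in $[\frac\delta2,1]$. Let $D$ be the increase of $\arg\xi_t(\frac12+b+i\gamma)$ over $T\leq\gamma\leq T+1$. As $t\to0$, Lemma \ref{approx} and \eqref{kron} give $D=\tau-\log\frac1\delta+O(1)$. On the other hand, by \eqref{poisson},
$$D=\int_\R\#\{j:z_j\in[T+u,T+u+1]\}\frac{b\,du}{b^2+u^2}.$$
The count is $\tau/\pi+O(M+1)$ for $|u|\leq\frac13\log X$. By (P1), the remaining $u$ contribute $O(1)$. Thus $D=\tau+O(M+1)$, which is a contradiction if $\delta$ is small. \qed

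\section{An explicit formula for $H_t$}

From now on RH is not used. Throughout, $0<t\leq0.15$ and $T_1:=2.97\times10^{12}$, so that $\tau(T_1)>13.44$.

Put $b_n^t:=\exp(\frac t4\log^2n)$, and define $\ell_t(n)$ by $\sum_{d|n}\ell_t(d)b^t_{n/d}=b_n^t\log n$. These are the coefficients of $-D'/D$ for the formal Dirichlet series $D=\sum b_n^tn^{-s}$, and $\ell_0$ is the von Mangoldt function.

\begin{lemma}[Deformed von Mangoldt coefficients]\label{coeff}
We have $\ell_t(n)\geq0$. With $P:=1.065$,
$$\sum_{n\leq e^9}\frac{\ell_t(n)}{b_n^t}\,n^{-1.65-Pt/2}\leq P.$$
\end{lemma}

\begin{proof}
From $\partial_tD=\frac14D''$ we get
$$\partial_t\ell_t(n)=\tfrac14\log n\,\big(\ell_t(n)\log n+(\ell_t*\ell_t)(n)\big).$$
Positivity follows by induction on $n$. Since $b^t_db^t_e\leq b^t_{de}$, the function $\lambda_t:=\ell_t/b^t$ satisfies $\partial_t\lambda_t(n)\leq\frac14(\log n)(\lambda_t*\lambda_t)(n)$. So $Q(t,s):=\sum_{n\leq e^9}\lambda_t(n)n^{-s}$ satisfies $\partial_tQ\leq-\frac12Q\,\partial_sQ$. Along the line $s=1.65+Pt/2$ we therefore have
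$$\frac{dQ}{dt}\leq\tfrac12(P-Q)\,\partial_sQ,$$
which is non-positive as long as $Q\leq P$. Initially $Q<-\frac{\zeta'}\zeta(1.65)=1.0646\ldots$.
\end{proof}

\begin{lemma}[Effective approximation]\label{eff}
Let $T\geq T_1$, $\tau=\tau(T)$, $\alpha_0=\tau+\frac{\pi i}4$ and $Y=\lfloor T/13\rfloor$. Put $D_Y(s):=\sum_{n\leq Y}b_n^tn^{-s}$. For $s=2.3+iT+i\gamma$ with $|\gamma|\leq T/2$,
$$\frac{\xi_t'}{\xi_t}(s)=\alpha_0+\frac{D_Y'}{D_Y}\Big(s+\frac{t\alpha_0}2\Big)+O_\leq\Big(2\times10^{-10}+\frac{2|\gamma|}T\Big).$$
\end{lemma}

\begin{proof}
Let $s=\sigma+iy$ lie within $0.1$ of one of these points. Put $\alpha=\alpha(s)$ and $\kappa=\Re\alpha$, so that $\log Y\leq2\kappa$. For $\sigma'\geq\frac12$, partial summation gives
$$\zeta(\sigma'+iy)=\sum_{n\leq Y}n^{-\sigma'-iy}+O_\leq\Big(\frac{Y^{1-\sigma'}}y+(1+2y)Y^{-\sigma'}\Big).$$
The error is at most $41Y^{1-\sigma'}$, and so $|\zeta(\sigma'+iy)|\leq43\sqrt Y$.

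When $\sigma+v\geq\frac12$ we combine this with \eqref{gam}. Otherwise we use $|\xi(s+v)|=|\xi(s+v')|$, where $v':=1-2\sigma-v$, together with $\sum_{n\leq Y}n^{-\sigma-v}\leq2Y^{1-\sigma-v}$. For all real $v$ this yields
\begin{multline*}
\Big|\frac{\xi(s+v)}{\mathcal G(s)}-e^{\alpha v}\sum_{n\leq Y}n^{-s-v}\Big|\\
\leq e^{\kappa v}(e^{v^2/y}-1)\sum_{n\leq Y}n^{-\sigma-v}+41e^{\kappa v+v^2/y}Y^{1-\sigma-v}+43\sqrt Ye^{\kappa v'+v'^2/y}.
\end{multline*}
Set $v=V$ and take expectations, using
$$\E e^{\lambda V+V^2/y}=(1-t/y)^{-1/2}\exp\Big(\frac{t\lambda^2}{4(1-t/y)}\Big)$$
and $|\kappa-\log n|\leq\kappa$. The right side contributes at most $e^{t\kappa^2/4}(\frac{\tau^2}{50T}+90Y^{-1.2})$. Since $e^{t\kappa^2/4}\leq1.03|e^{t\alpha^2/4}|$, we obtain
$$\xi_t(s)=\mathcal G(s)e^{t\alpha^2/4}\big(D_Y(s+\tfrac{t\alpha}2)+O_\leq(4\times10^{-12})\big).$$

In the half-plane $\Re w\geq2.2+\frac t4\log Y$ we have $|b_n^tn^{-w}|\leq n^{-2.2}$ for $n\leq Y$. So there
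$$|D_Y-1|\leq\zeta(2.2)-1<\tfrac12,\qquad|D_Y'/D_Y|\leq2,\qquad|(D_Y'/D_Y)'|\leq5.$$
The relative error above is thus at most $10^{-11}$. By Cauchy's estimate it changes the logarithmic derivative by at most $1.1\times10^{-10}$. To finish, use $|\alpha'|\leq2/y$ and $|\alpha-\alpha_0|\leq(|\gamma|+9)/T$.
\end{proof}

For $0<B\leq\frac12$ put $\beta:=9B$. For $0\leq u\leq9$ put $v:=9-u$, and define
$$k(u):=\frac{\sinh2Bv-2Bv}{4\sinh^2\beta},\qquad h(z):=\int_0^9\frac{k(u)}{\cosh Bu}\cos uz\,du.$$
Direct integration gives
\begin{equation}\label{minor}
\Re h(\gamma\pm iB)=\int_0^9k(u)\cos u\gamma\,du=\frac B{4B^2+\gamma^2}\Big(1-\frac{4B^2\sin^2(9\gamma/2)}{\gamma^2\sinh^2\beta}\Big).
\end{equation}

\begin{proposition}[Explicit formula]\label{explicit}
For $T\geq T_1$ and $\tau=\tau(T)$, the zeroes $z_j$ of $\Xi_t$ satisfy
$$\sum_j\Re h(z_j-T)\geq(\tau-0.003)k(0)-\sum_{n\leq e^9}\frac{\ell_t(n)}{n^{1/2+t\tau/2}}\,\frac{k(\log n)}{\cosh(B\log n)}.$$
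\end{proposition}

\begin{proof}
Let $\mu(u):=e^{1.8u}k(u)/\cosh Bu$ and $\phi(\gamma):=\frac1\pi\int_0^9\mu(u)\cos u\gamma\,du$. We have
$$0\leq k''(u)\leq\tfrac v9k''(0)\leq\tfrac v9\big(4B^2+\tfrac6{81}\big)k(0)\leq0.12\,v\,k(0),$$
and $k(9)=k'(9)=0$. Hence $|\mu''|\leq0.12\,k(0)e^{1.8u}(v+2.3v^2+0.93v^3)$. It follows that $\int|\mu''|\leq0.2e^{16.2}k(0)$ and $\int\mu\leq0.012e^{16.2}k(0)$. Two integrations by parts now give
\begin{equation}\label{phibound}
|\phi(\gamma)|\leq1.5\times10^6\,k(0)/(1+\gamma^2).
\end{equation}

Let $U(y):=\Re\frac{\xi_t'}{\xi_t}(2.3+iy)$, which is positive. By \eqref{poisson}, the Fourier transform of the Poisson kernel, and the symmetry of the zeroes under conjugation,
$$\sum_j\Re h(z_j-T)=\int_\R U(T+\gamma)\phi(\gamma)\,d\gamma.$$
Replace $U(T+\gamma)$, for all real $\gamma$, by the real part of the main term in Lemma \ref{eff}. Since $|D_Y-1|$ is majorised termwise by a sum less than $\frac12$, the function $-D_Y'/D_Y$ is an absolutely convergent Dirichlet series there. Its coefficients for $n\leq Y$ are the $\ell_t(n)$. By Fourier inversion the new integral equals $\tau k(0)$ minus the sum in the proposition, with each term multiplied by a cosine.

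It remains to bound the error. The function $\xi_t(\frac12+R)$ is log-convex in $R$ and exceeds $0.4$. By Stirling's formula $\xi_t(\frac12+2R)\leq R^{2R}$ for $R\geq T_1$. Thus $\frac{\xi_t'}{\xi_t}(\frac12+R)\leq2\log R+1$, and by \eqref{poisson}
$$\int_{|\gamma|>T/2}\frac{U(T+\gamma)}{\gamma^2}\,d\gamma\leq13\int_\R\frac{U(y)\,dy}{T^2+y^2}=\frac{13\pi}T\frac{\xi_t'}{\xi_t}(2.3+T)\leq10^{-9}.$$
Against the weight $(1+\gamma^2)^{-1}$, the error in Lemma \ref{eff} and the tail of its main term contribute at most
$$2\pi\times10^{-10}+\frac{4\log T+4(\tau+2)}T\leq10^{-9}.$$
By \eqref{phibound} the total error is at most $0.003\,k(0)$.
\end{proof}

\section{An upper bound for the de Bruijn-Newman constant}

In this section we prove Theorem \ref{upper}.

\subsection{Low zeroes}

The next lemma takes the place of the barrier computation in \cite{poly}.

\begin{lemma}[Low zeroes stay near the axis]\label{low}
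If $\Xi_t(x+ib)=0$ and $|x|\leq T_1$, then $|b|<0.02$.
\end{lemma}

\begin{proof}
Let $H=3\times10^{12}$, so that $T_1=0.99H$. Write $\Xi_0=FG$, where the polynomial $F$ carries the zeroes with $|\Re z_j|\leq H$. These are real by \cite{pt}, and $\deg F<3\times10^{13}$. Put $a=t/4$.

Since $|\frac{\zeta'}\zeta(\frac32+i\gamma)|\leq1.51$, the quantity $\Re\frac{\xi'}\xi(\frac32+i\gamma)$ is at most $15$ for $|\gamma|\leq H$, and at most $0.6\log\gamma$ for $\gamma\geq H$. By \eqref{poisson}, at most $\log\gamma$ zeroes have real part within $\frac12$ of a given $\gamma\geq H$. Hence $\sum_{\Re z_j>H}(\Re z_j)^{-2}\leq10^{-11}$. It follows that $G(x+w)=G(x)e^{cw}Q(w)$, where
$$c\in\R,\qquad|c|\leq3000,\qquad Q(w)=1+\sum_{j\geq2}q_jw^j,\qquad|Q(w)|\leq\exp(10^{-7}|w|^2).$$
By Cauchy's estimate, $|q_j|\leq(2e\cdot10^{-7}/j)^{j/2}$.

Also by \eqref{poisson}, $-\Im F'/F\leq15$ on $\Im z=1$, and hence on $\Im z\geq1$. So $F'-\lambda F$ has no zeroes in this half-plane when $\Im\lambda<-15$. The flow preserves this property of polynomials, being a limit of products of operators $1+\delta\frac d{dz}$ with $\delta$ real. Thus $-\Im F_a'/F_a\leq15$ on $\Im z=1$. The zeroes $r$ of $F_a$ are real, so at most $30$ of them lie in any interval of length $2$. Consequently $\sum_r|z-r|^{-1}\leq30(50+34)$ when $|\Im z|\geq0.02$.

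Suppose that $0.02\leq|b|\leq\frac12$, and put $\tilde F(w):=e^{cw}F(x+w)$. By \eqref{shift} and the last estimate, $\tilde F_a(ib)\neq0$ and $|\tilde F_a^{(j)}(ib)|\leq6000^j|\tilde F_a(ib)|$ for all $j$. Comparing coefficients of $\lambda^j$ in \eqref{shift}, we find for $j\geq2$ that
$$|(w^j\tilde F)_a(ib)|\leq|\tilde F_a(ib)|\,\E(|b|+3000t+V)^j\leq|\tilde F_a(ib)|\,452^j(j/2)^{j/2}.$$
Since $452\sqrt{e\cdot10^{-7}}<\frac14$, summing over $j$ gives
$$\Xi_t(x+ib)=G(x)\tilde F_a(ib)\big(1+O_\leq(\tfrac1{12})\big)\neq0.\qedhere$$
\end{proof}

\subsection{Selection of parameters}

Put $\tau_1:=12.16$, $d:=\tau_1-9$ and $\vartheta(\beta):=\beta/(\sinh\beta\cosh\beta)\in(0,1]$. Define
$$\mathcal S(B):=\tau_1k(0)+\frac{9\beta}{2\sinh^2\beta}=\frac{\tau_1-d\vartheta(\beta)}{2\tanh\beta},\qquad
t_*(B):=\int_B^{1/2}\frac{2\,dB'}{\mathcal S(B')}.$$
Since $\mathcal S(B)\leq\frac12\tau_1\coth\beta$, we have
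$$t_*(B)\geq\frac4{9\tau_1}\log\frac{\cosh4.5}{\cosh9B}.$$
The right side is concave in $B$. So $t_*$ lies above the polygonal line through the points
\begin{equation}\label{polygon}
(B,t)=(0.5,\,0),\quad(0.22,\,0.0914),\quad(0.09,\,0.1282),\quad(0,\,0.1391).
\end{equation}

\begin{lemma}[Contribution of the primes]\label{primes}
If $t\geq t_*(B)$ and $\tau\geq13.44$, the sum over $n$ in Proposition \ref{explicit} is at most $1.268\,k(0)$.
\end{lemma}

\begin{proof}
We first show that, for $y>0$,
\begin{equation}\label{elast}
\frac{y(\cosh y-1)}{\sinh y-y}\geq p+qy\quad\text{if }(p,q)=(3,0),\ (2.4,0.48)\text{ or }(1.65,0.71).
\end{equation}
With $e_j=y^{2j+1}/(2j+1)!$, this says that $\sum_{j\geq1}(2j+1-p-qy)e_j\geq0$, which is clear for the first pair. For the other two, use $qy\leq\rho_j+q^2y^2/4\rho_j$ in the $j$th term. The inequality then holds provided that the sequence
$$\rho_1=3-p,\qquad\rho_{j+1}=2j+3-p-\frac{q^2(j+1)(2j+3)}{2\rho_j}$$
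stays positive. It begins $0.6$, $0.68$, $1.04$, $2.62$, $6.18$ for the second pair, and $1.35$, $1.48$, $1.78$, $2.25$, $3.20$, $5.20$, $8.26$ for the third. From the last listed term on, $\rho_j\geq j+1$ by induction.

By Lemma \ref{coeff}, and since $1.19P<1.268$, it suffices to prove for $0\leq u<9$ that
\begin{equation}\label{goal}
\frac{k(u)}{k(0)\cosh Bu}\exp\Big(1.15u-tu\Big(\frac{\tau-P}2-\frac u4\Big)\Big)\leq1.19.
\end{equation}
The left side decreases in $\tau$ and in $t$. So we may take $\frac{\tau-P}2=6.1875$, and $(B,t)$ on the polygonal line \eqref{polygon}.

Put $s=u/9$. Integrating \eqref{elast} gives $k(u)/k(0)\leq(1-s)^pe^{-2qBu}$. We also have
$$\frac1{\cosh z}\leq1.19e^{-0.57z},\qquad-\log(1-s)\geq s(1+0.41s+0.7s^2).$$
For the first of these, maximise at $\tanh z=0.57$. For the second, take the tangent at $s=0.4$ to the convex function $(-\log(1-s)-s)/s^2$. Completing the square in $s$, we see that \eqref{goal} holds if
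$$\Gamma(B,t):=\frac p9+(2q+0.57)B+6.1875\,t-\frac{\max(20.25\,t-0.41p,0)^2}{25.2\,p}\geq1.15.$$
This function is concave, so it is enough to check the endpoints of each segment.
\begin{center}
\begin{tabular}{cccc}
\toprule
Range of $B$&$(p,q)$&$\Gamma$ at left end&$\Gamma$ at right end\\
\midrule
$[0,0.09]$&$(3,0)$&$1.160\ldots$&$1.153\ldots$\\
$[0.09,0.22]$&$(2.4,0.48)$&$1.154\ldots$&$1.156\ldots$\\
$[0.22,0.5]$&$(1.65,0.71)$&$1.153\ldots$&$1.178\ldots$\\
\bottomrule
\end{tabular}
\end{center}
All six values exceed $1.15$.
\end{proof}

\subsection{The speed of the highest zero}

\begin{proposition}[Speed bound]\label{speed}
Suppose that the zeroes of $\Xi_t$ satisfy $|\Im z|\leq B\leq\frac12$, and that $t\geq t_*(B)$. If $z_0=T+iB$ is a simple zero with $B>0$ and $T\geq T_1$, then $\frac d{dt}\Im z_0<-\frac12\mathcal S(B)$.
\end{proposition}

\begin{proof}
Put
$$K(\gamma+ib):=\frac12\Big(\frac{B-b}{(B-b)^2+\gamma^2}+\frac{B+b}{(B+b)^2+\gamma^2}\Big).$$
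By (P3) and conjugation symmetry,
$$-2\frac d{dt}\Im z_0=\frac1{2B}+\sum_{z_j\neq z_0,\overline{z_0}}K(z_j-T).$$
The function $K-\Re h$ is harmonic and bounded below in the strip $|b|<B$. By \eqref{minor} it is non-negative on the boundary away from $\pm iB$. By the extended maximum principle it is non-negative in the strip. Therefore
$$-2\frac d{dt}\Im z_0\geq\frac1{2B}-2h(iB)+\sum_j\Re h(z_j-T).$$
By \eqref{minor}, the first two terms on the right total $9\beta/(2\sinh^2\beta)$. By Proposition \ref{explicit} and Lemma \ref{primes}, the last sum is at least $(13.44-0.003-1.268)k(0)>\tau_1k(0)$.
\end{proof}

\subsection{Conclusion}

We have
$$\frac1{\tau_1-d\vartheta}\leq\frac1{\tau_1}+\frac{d\vartheta}{\tau_1^2}+\frac{d^2\vartheta^2}{9\tau_1^2},$$
together with
$$\int_0^\infty\vartheta\tanh\beta\,d\beta=\log2,\qquad\int_0^\infty\vartheta^2\tanh\beta\,d\beta=\tfrac78\zeta(3)-\log2<0.359.$$
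Hence
$$t_*(0)\leq\frac49\Big(\frac{\log\cosh4.5}{\tau_1}+\frac{d\log2}{\tau_1^2}+\frac{0.359\,d^2}{9\tau_1^2}\Big)<0.14693.$$
For $\beta\leq0.18$ we have $\tau_1-d\vartheta\leq9.07$, so
$$t_*(0)-t_*(0.02)\geq\frac{4\log\cosh0.18}{9\times9.07}>0.00078.$$
Thus $t_*(0.02)<0.14615$.

Let $B_*$ be the inverse function of $t_*$, so that $B_*'=-\frac12\mathcal S(B_*)$. Fix $\eps=10^{-5}$. We claim that for $\eps\leq t\leq\eps+t_*(0.02)$, all zeroes of $\Xi_t$ satisfy $|\Im z|<B_*(t-\eps)$.

At $t=\eps$ this follows from (P2) and the critical strip. By (P1), the non-real zeroes stay in a compact set during this time interval. So if the claim fails, there is a first time $t$ at which some zero $T+iB$ has $B=B_*(t-\eps)$, and no zero is then higher. By symmetry and Lemma \ref{low} we may take $T>T_1$. If this zero is repeated, (P3) gives a zero above the curve $B_*(t-\eps)$ at slightly earlier times. If it is simple, Proposition \ref{speed} gives the same conclusion. Either case contradicts the choice of $t$, and the claim is proved.

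Finally, by (P2),
$$\Lambda\leq\eps+t_*(0.02)+2(0.02)^2<0.14696.$$
This proves Theorem \ref{upper}. \qed

\end{document}
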